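\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\step}[2]{\medskip\noindent{\tt Step~#1:} {\sl #2}}

\title{On the optimal range of exponents for non-autonomous parabolic Cauchy problems with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

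\begin{document}
\maketitle

\begin{abstract}
We study the Cauchy problem for $\partial_tu=\dv A\nabla u$ with $L^p$ data, $p>1$, where $A$ is complex, measurable in space and time, and has ellipticity constants $\lambda<\Lambda$. Auscher, Monniaux and Portal proved well-posedness for $p\ge2$ in a class defined by a non-tangential maximal function. Zato\'n extended this to $p>2-\varepsilon$, with an unspecified $\varepsilon$. We find the exact dimension-free range: well-posedness holds for all such $A$, in all dimensions, if and only if $p\ge 2\Lambda/(\Lambda+\lambda)$. In each fixed dimension it persists strictly below this exponent, and the representation of solutions by propagators extends to the initial time. The proof rests on a Liouville theorem for solutions that do not dissipate the critical Lebesgue norm. In the other direction, we construct non-zero solutions with zero initial value. They exist in every dimension, including one, once $2/p-1$ exceeds an absolute multiple of $\lambda/\Lambda$.
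\end{abstract}

\tableofcontents

\section{Introduction}

This article is about the initial value problem for
\begin{equation}\label{eq}
\partial_tu(t,x)=\dv\bigl(A(t,x)\nabla u(t,x)\bigr),\qquad t>0,\ x\in\R^n.
\end{equation}
Here $A$ is a measurable function with values in the complex $n\times n$ matrices. For some constants $0<\lambda<\Lambda$, it satisfies, almost everywhere,
\begin{equation}\label{ell}
|A\xi|\le\Lambda|\xi|,\qquad \re(A\xi\cdot\bar\xi)\ge\lambda|\xi|^2\qquad\forall\,\xi\in\C^n,
\end{equation}
where $\xi\cdot\eta=\sum\xi_j\eta_j$. We address three questions.

1) For which $p$ does \eqref{ell} alone give well-posedness with $L^p$ data?

2) When does the representation of solutions by propagators hold down to $t=0$?

3) Can uniqueness actually fail?

\begin{definition}
A weak solution on $(a,b)\times\Omega$ is a function $u\in L^2_{\rm loc}(a,b;H^1_{\rm loc}(\Omega))$ that satisfies \eqref{eq} in the sense of distributions. It is global if the domain is $(0,\infty)\times\R^n$. A space $X$ is a \emph{well-posedness class for $L^p$ data} if each global weak solution $u\in X$ converges in $L^1_{\rm loc}$, as $t\to0$, to some $f\in L^p(\R^n)$, each $f\in L^p(\R^n)$ arises from exactly one such $u$, and $\|u\|_X\sim\|f\|_{L^p}$.
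\end{definition}

The two classes of interest are $L^\infty(L^p)=L^\infty(0,\infty;L^p(\R^n))$ and the Kenig--Pipher space $X^p$, with norm
$$
\|u\|_{X^p}=\Bigl\|x\mapsto\sup_{\delta>0}\Bigl(\fint_{\delta/2}^\delta\fint_{B(x,\sqrt\delta)}|u(t,y)|^2\dd y\dd t\Bigr)^{1/2}\Bigr\|_{L^p}.
$$

The energy method of Lions provides propagators $\Gamma(t,s)$ on $L^2$. For real coefficients, Aronson's Gaussian bounds extend them to every $L^p$. For complex coefficients, the theory starts with Auscher, Monniaux and Portal \cite{AMP}. Set
$$
\alpha=\frac{\lambda}{4\Lambda^2}.
$$
Their main theorem concerns weak solutions on $(a,b)\times\R^n$ whose local $L^2$ norms are integrable against $e^{-\gamma|x|^2}$, with $\gamma(b-a)<\alpha/4$. It states that $u(t)=\Gamma(t,s)u(s)$ for $a<s\le t<b$. They deduce that $X^p$ is a well-posedness class when $p\ge2$. For $p<2$, they assume boundedness of the propagators, and verify it under extra conditions on the time dependence of $A$.

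Zato\'n \cite{Z}, building on \cite{ABES}, removed this assumption for $|p-2|<\varepsilon$, where $\varepsilon=\varepsilon(n,\lambda,\Lambda)$ is not explicit, and noted that an optimal condition for boundedness of the propagators is unknown. Hou \cite{H} treats Hardy--Sobolev data, in ranges expressed through the critical exponents of the propagators. Mooney \cite{M}, for $n\ge2$, and Auscher, Egert and Kosmala \cite{AEK}, for $n=1$, constructed solutions whose $L^p$ norm blows up, for any given $p>2$. Thus $\varepsilon$ has to depend on $\lambda/\Lambda$. These two papers neither quantify that dependence nor discuss uniqueness.

\medskip

We state our main result under the condition, for a number $k\in(0,1)$, that almost everywhere
\begin{equation}\label{pell}
\re(A\xi\cdot\bar\xi)\ge k\,|A\xi\cdot\xi|\qquad\forall\,\xi\in\C^n.
\end{equation}
This is no restriction, since \emph{\eqref{ell} implies \eqref{pell} with $k=\lambda/\Lambda$}.

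\begin{theorem}\label{thm:main}
Assume \eqref{ell} and \eqref{pell}. There is an exponent $p_*=p_*(n,\lambda,\Lambda,k)$, with
$1<p_*<\frac{2}{1+k}$,
for which the following holds.
\begin{enumerate}
\item[\rm(1)] The propagators are uniformly bounded on $L^p(\R^n)$ for $p_*\le p\le p_*'$.
\item[\rm(2)] Let $p_*<p\le2$. Let $u$ be a weak solution on $(0,T)\times\R^n$ such that, for some $M,\gamma>0$,
\begin{equation}\label{growth}
\|u(t)\|_{L^p(B(0,R))}\le Me^{\gamma R^2}\qquad\forall\,t\in(0,T),\ \forall\,R>0.
\end{equation}
Then $u(t)$ has a limit $u(0)$ in $L^p_{\rm loc}$ as $t\to0$. Whenever $0\le s<t<T$ and $\gamma(t-s)<\alpha$,
\begin{equation}\label{rep}
\int_{\R^n}u(t)\,\overline h\dd x=\int_{\R^n}u(s)\,\overline{\Gamma(t,s)^*h}\dd x\qquad\forall\,h\in\mathscr C_c(\R^n),
\end{equation}
with absolutely convergent integrals. In particular, $u(0)=0$ implies $u=0$.
\item[\rm(3)] $X^p$ is a well-posedness class for $L^p$ data if $p_*<p\le\infty$, and so is $L^\infty(L^p)$ if $p_*<p<p_*'$.
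\end{enumerate}
\end{theorem}

By the local energy inequality, part (2) with $p=2$ contains the main theorem of \cite{AMP}, with a four times larger range of $\gamma$. The more important point is that $s=0$ is allowed under a local $L^p$ control with $p<2$. The next result shows how far this can go.

\begin{theorem}\label{thm:counter}
There are an absolute constant $C_0$, and a constant $C_1$ depending only on $\lambda/\Lambda$, with the following property. Let $n\ge1$ and $1<p<2$ satisfy
\begin{equation}\label{bad}
\frac2p-1>\min\Bigl\{C_0\,\frac\lambda\Lambda,\ \frac\lambda\Lambda+C_1n^{-2/3}\Bigr\}.
\end{equation}
\begin{enumerate}
\item[\rm(1)] For some $A$ satisfying \eqref{ell}, there is a non-zero global weak solution $u\in X^p\cap L^\infty(L^p)$ with $\|u(t)\|_{L^p}\to0$ as $t\to0$.
\item[\rm(2)] For some $A$ satisfying \eqref{ell} and some $h\in\mathscr C_c^\infty(\R^n)$, the norm $\|\Gamma(t,0)h\|_{L^{p'}}$ tends to infinity in finite time.
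\end{enumerate}
\end{theorem}

Hence the best value of Zato\'n's $\varepsilon$ is comparable to $\lambda/\Lambda$ in every dimension, with absolute constants. The dimension-free ranges are determined exactly, endpoints included.

\begin{corollary}\label{cor}
Let $0<\lambda<\Lambda$ and $1<p<\infty$. The space $X^p$ is a well-posedness class for $L^p$ data, for all $n$ and all $A$ satisfying \eqref{ell}, if and only if
$$
p\ge\frac{2\Lambda}{\Lambda+\lambda}.
$$
The same is true of $L^\infty(L^p)$ if and only if $\frac{2\Lambda}{\Lambda+\lambda}\le p\le\frac{2\Lambda}{\Lambda-\lambda}$.
\end{corollary}

Let us separate what is borrowed from what is new. Condition \eqref{pell} is the non-strict form of $P$-ellipticity for $P=2/(1-k)$. This notion is due to Carbonaro and Dragi\v cevi\'c \cite{CD} and to Dindo\v s and Pipher \cite{DP}, after Cialdea and Maz'ya \cite{CM}. The computation showing that it makes $L^p$ norms decrease, for $P'\le p\le P$, is insensitive to time dependence. Together with \cite{AMP}, it gives well-posedness for $P'<p<P$ in a routine way. For autonomous equations, one goes beyond $[P',P]$ by analyticity of the semigroup and Sobolev embedding \cite{E,EHRT}; see \cite{BE} for other explicit ranges. That argument is unavailable for \eqref{eq}. Our contributions are to reach and pass the endpoints without it, and to prove that they are optimal.

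At the exponent $P$, the dissipation of $|u|^P$ is a non-negative measure, but it no longer controls $\nabla u$. We show that, if it vanishes, then $|u|^P$ solves a real parabolic equation backward in time, while the argument of $u$ solves one forward in time. For ancient solutions of moderate growth, this forces $u$ to be constant. A blow-up argument, of the kind familiar from partial regularity theory, turns this rigidity into a gain of integrability.

Our counterexamples are self-similar, like those of \cite{M,AEK}, but forward in time and with Gaussian decay. In large dimension we use a complex WKB ansatz with $1/n$ as the small parameter, in the spirit of Davies' pseudomodes \cite{D}. In dimension one we prescribe a Riccati variable and solve for the coefficient, a device also used in \cite{AEK}.

The gain $\frac2{1+k}-p_*$ comes from compactness and is not explicit, and we do not determine the exact threshold in a fixed dimension. Unlike \cite{AMP,Z}, we make no positive claim for systems: the Liouville theorem uses that $u$ takes values in $\C$.

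\medskip

Section~\ref{sec:prelim} lists the known results that we need. Section~\ref{sec:apriori} contains the Liouville theorem and the proof of Theorem~\ref{thm:main}(1). Parts (2) and (3) are proved in Section~\ref{sec:eu}. Theorem~\ref{thm:counter} and Corollary~\ref{cor} are proved in Section~\ref{sec:counter}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cylinders and Poincar\'e's inequality}

We write $B_r=B(0,r)$, $Q_r(x)=(-r^2,0)\times B(x,r)$ and $Q_r=Q_r(0)$. Suppose that $\partial_tu=\dv F$ on $Q=I\times B(x,r)$, with $u,\nabla u,F\in L^2(Q)$. Then $u$ is continuous on $\overline I$ with values in $L^2_{\rm loc}(B(x,r))$. If $|I|\le2r^2$, and $u_Q$ is the mean of $u$ on $Q$, then
\begin{equation}\label{poinc}
\fint_Q|u-u_Q|^2\le C_n\,r^2\fint_Q\bigl(|\nabla u|^2+|F|^2\bigr).
\end{equation}
Indeed, one applies Poincar\'e's inequality at each time with a smoothly weighted spatial mean. By the equation, this mean varies on $I$ by at most $C_n|I|r^{-1}\fint_Q|F|$.

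\subsection{Propagators}

The following facts are in \cite[Sections 3 and 4.1]{AMP}. The operators $\Gamma(t,s)$ are contractions on $L^2$. For $f\in L^2$, the function $t\mapsto\Gamma(t,s)f$ is continuous from $[s,\infty)$ to $L^2$, and is the energy solution with value $f$ at time $s$. The function $\sigma\mapsto\Gamma(t,t-\sigma)^*h$ is the energy solution with initial value $h$ for the coefficients $A(t-\sigma,x)^*$. For Borel sets $S,S'$,
\begin{equation}\label{gaffney}
\|\one_S\Gamma(t,s)\one_{S'}\|_{\mathscr L(L^2)}\le e^{-\alpha\,{\rm dist}(S,S')^2/(t-s)}.
\end{equation}
By the local energy and reverse H\"older inequalities, the $L^2$ norms of a weak solution and of its gradient on a parabolic ball are controlled by the $L^1$ norm of the solution on a fixed enlargement of that ball.

The next statement collects \cite[Theorems 5.2 and 5.4, Corollaries 5.5, 5.10 and 7.2, Proposition 5.11]{AMP}.

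\begin{proposition}\label{prop:AMP}
$X^p$ is a well-posedness class for $L^p$ data if $2\le p\le\infty$. If the propagators are uniformly bounded on $L^r$ and $L^{r'}$ for some $r\in(1,2)$, then $X^p$ and $L^\infty(L^p)$ are well-posedness classes for $r<p<r'$.
\end{proposition}

Condition \eqref{pell} passes to $A^*$, as observed in \cite{CD}. To see this, multiply $\xi$ by unimodular numbers: for either choice of sign, \eqref{pell} is equivalent to $\re\bigl(A\xi\cdot\overline{(\xi\pm k\bar\xi)}\bigr)\ge0$ for all $\xi$. Every $\eta\in\C^n$ has the form $\eta=\xi+k\bar\xi$, and then
$$
\re\bigl(A^*\eta\cdot\overline{(\eta-k\bar\eta)}\bigr)=(1-k^2)\re(A\xi\cdot\bar\eta)\ge0.
$$

\subsection{Real equations}

For real symmetric, bounded, uniformly elliptic coefficients, we use the theorems of Nash and Moser \cite{N,Mo} in the following standard forms. Weak solutions $w$ on $Q_r$ satisfy, for some $\vartheta>0$,
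\begin{equation}\label{nash}
\sup_{Q_{r/2}}|w|+r^\vartheta[w]_{\vartheta,Q_{r/2}}\le C\fint_{Q_r}|w|,
\end{equation}
where $[\,\cdot\,]_\vartheta$ is the parabolic H\"older seminorm. Non-negative global weak solutions satisfy
\begin{equation}\label{harnack}
w(s,y)\le C(t/s)^Ce^{C|x-y|^2/(t-s)}\,w(t,x),\qquad0<s<t,\quad x,y\in\R^n.
\end{equation}
Such equations will arise through an elementary lemma.

\begin{lemma}\label{lem:matrix}
Let $X,Y$ be measurable $\R^n$-valued functions with $X\cdot Y\ge c(|X|^2+|Y|^2)$ for some $c>0$. Then $Y=A_0X$ for a measurable, real symmetric, bounded and uniformly elliptic $A_0$.
\end{lemma}

\begin{proof}
Take $A_0=I$ where $X=0$, and $A_0=I-\frac{X\otimes X}{|X|^2}+\frac{Y\otimes Y}{X\cdot Y}$ elsewhere. The latter matrix is non-negative, has norm at most $1+1/c$, and has determinant $X\cdot Y/|X|^2\ge c$.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

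In this section $P=2/(1-k)>2$ and $K=(1+\Lambda^2)/\lambda$. Outside Section~\ref{sec:liouville}, and unless indicated otherwise, constants depend only on $n,K,k$.

\subsection{The dissipation measure}

Since we shall take weak limits, we keep track of the flux rather than of the coefficients.

\begin{definition}
A pair $(u,F)$ is \emph{admissible} on an open cylinder if $u,\nabla u,F\in L^2_{\rm loc}$, $\partial_tu=\dv F$, and the functions $E=\re(F\cdot\overline{\nabla u})$ and $Z=F\cdot\nabla u$ satisfy
\begin{equation}\label{adm}
|\nabla u|^2+|F|^2\le KE,\qquad k|Z|\le E\qquad\text{a.e.}
\end{equation}
\end{definition}

If $u$ is a weak solution, then $(u,A\nabla u)$ is admissible. Admissibility is preserved by translations, parabolic dilations, and the maps $(u,F)\mapsto(cu+c',cF)$ with $c,c'\in\C$.

Where $u\ne0$, set $\omega=u/|u|$, and define real vectors $\xi,\zeta,G,H$ and real numbers $E_1,E_2$ by
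$$
\bar\omega\nabla u=\xi+i\zeta,\qquad\bar\omega F=G+iH,\qquad E_1=G\cdot\xi,\qquad E_2=H\cdot\zeta.
$$
On $\{u=0\}$, both $\nabla u$ and $F$ vanish almost everywhere, and we set all these quantities equal to $0$. Then $\xi=\nabla|u|$, $E=E_1+E_2$ and $\re(\bar\omega^2Z)=E_1-E_2$. As $P-1=\frac{1+k}{1-k}$, \eqref{adm} gives
$$
D:=(P-1)E_1+E_2\ge0.
$$
For every real $m$ we have
\begin{equation}\label{convex}
(m-1)E_1+E_2=\frac{(P-m)E+(m-2)D}{P-2}.
\end{equation}

Let $\Psi\in\mathscr C^1([0,\infty))$ satisfy $\Psi(0)=\Psi'(0)=0$, with $\Psi'$ Lipschitz and piecewise $\mathscr C^1$. Then, in the sense of distributions,
\begin{equation}\label{chain}
\partial_t\Psi(|u|)=\dv\bigl(\Psi'(|u|)G\bigr)-\Psi''(|u|)E_1-\frac{\Psi'(|u|)}{|u|}E_2.
\end{equation}
To justify this, mollify $u$ and $F$ in space and time, and apply the classical chain rule. The map $g(z)=\Psi'(|z|)z/|z|$ is Lipschitz. Hence $\nabla g(u_\epsilon)\to\nabla g(u)$ weakly in $L^2_{\rm loc}$, while $g(u_\epsilon)\to g(u)$ and $F_\epsilon\to F$ strongly. The jumps of $\Psi''$ play no role, since $\xi=0$ almost everywhere on each level set of $|u|$. The same argument, which does not use \eqref{adm}, gives
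\begin{equation}\label{quad}
\partial_t|u|^2=2\dv\re(\bar uF)-2E,\qquad\partial_tu^2=2\dv(uF)-2Z.
\end{equation}

The following lemma is a finite Moser iteration; compare \cite{DP} for elliptic equations.

\begin{lemma}\label{lem:local}
There are $\delta,C>0$ such that, if $(u,F)$ is admissible on $Q_1$ and $\|u\|_{L^2(Q_1)}\le1$, then
\begin{equation}\label{local}
\sup_{-1/4<t<0}\int_{B_{1/2}}|u(t)|^P+\iint_{Q_{1/2}}\bigl(E+|u|^{P+\delta}+|u|^{P-1+\delta}\sqrt E\bigr)\le C.
\end{equation}
For every admissible pair, the distribution
\begin{equation}\label{nu}
\nu:=P\dv\bigl(|u|^{P-1}G\bigr)-\partial_t|u|^P
\end{equation}
is a Radon measure, with $\nu\ge P|u|^{P-2}D\ge0$. In the situation of \eqref{local}, $\nu(Q_{1/2})\le C$.
\end{lemma}

\begin{proof}
For $m\ge2$, consider the following two bounds on a cylinder:
$$
({\rm a}_m)\quad\iint\bigl(|u|^m+|u|^{m-1}\sqrt E\bigr)\le C,\qquad\quad
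({\rm b}_m)\quad\sup_t\int|u(t)|^m+\iint|u|^{m-2}E\le C.
$$
The first identity in \eqref{quad} and $|F|^2\le KE$ give Caccioppoli's inequality, which is $({\rm b}_2)$ on $Q_{7/8}$.

Assume $({\rm b}_m)$ on a cylinder $Q_r\subset Q_{7/8}$. The Gagliardo--Nirenberg inequality for $|u|^{m/2}$ bounds $\iint|u|^{m(1+2/n)}$. Moreover,
$$
|u|^{m(1+1/n)-1}\sqrt E\le|u|^{m-2}E+|u|^{m(1+2/n)}.
$$
Since $E$ is integrable, we obtain
\begin{equation}\label{ba}
({\rm b}_m)\ \Longrightarrow\ ({\rm a}_{\tilde m})\quad\text{for }2\le\tilde m\le m(1+1/n).
\end{equation}

Now let $2\le m\le P$, and take $\Psi'(s)=ms\min(s,N)^{m-2}$ in \eqref{chain}. On $\{|u|\ge N\}$, the last two terms add up to $-mN^{m-2}E\le0$. Therefore
\begin{equation}\label{trunc}
\partial_t\Psi(|u|)-\dv\bigl(\Psi'(|u|)G\bigr)\le-m|u|^{m-2}\bigl((m-1)E_1+E_2\bigr)\one_{|u|<N}.
\end{equation}
Multiply by a cut-off that vanishes near the bottom and the sides of the cylinder, integrate up to an arbitrary time, and let $N\to\infty$. If $m<P$, then \eqref{convex} shows that $({\rm a}_m)$ on $Q_r$ implies $({\rm b}_m)$ on $Q_{r'}$ for $r'<r$. Alternating this with \eqref{ba} finitely many times, we reach $({\rm b}_m)$ for some $m<P$ with $m(1+1/n)>P$. This gives $({\rm a}_{P+\delta})$ on $Q_{3/4}$.

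By translation and scaling, \eqref{nu} thus makes sense for every admissible pair. Letting $N\to\infty$ in \eqref{trunc} with $m=P$ gives $\nu\ge P|u|^{P-2}D$. Finally, testing \eqref{nu} with a cut-off as above bounds both $\nu(Q_{1/2})$ and the supremum in \eqref{local}. Bounds for almost every time extend to every time, by continuity in $L^2_{\rm loc}$ and Fatou's lemma.
\end{proof}

\subsection{A Liouville theorem}\label{sec:liouville}

\begin{proposition}\label{prop:liouville}
Let $(u,F)$ be admissible on $(-\infty,0)\times\R^n$. Assume that $\nu=0$, and that $\fint_{Q_R}|u|^P\le CR$ for all $R\ge1$. Then $u$ is constant.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $u$. By Lemma~\ref{lem:local} we have $D=0$, that is,
\begin{equation}\label{sat}
E_1=-\frac{E}{P-2},\qquad E_2=\frac{(P-1)E}{P-2}.
\end{equation}
Together with \eqref{adm}, this shows that $|\xi|$, $|\zeta|$, $|G|$ and $|H|$ are all comparable to $\sqrt E$. By Lemma~\ref{lem:matrix}, there are real symmetric, bounded, uniformly elliptic matrices $A_1,A_2$ with
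\begin{equation}\label{A12}
G=-A_1\xi,\qquad H=A_2\zeta.
\end{equation}
Also $\re(\bar\omega^2Z)=E_1-E_2=-E/k$, while $|Z|\le E/k$. Hence
\begin{equation}\label{real}
\im(\bar\omega^2Z)=0.
\end{equation}

\step{1}{The function $\rho=|u|^P$ is a weak solution of $-\partial_t\rho=\dv A_1\nabla\rho$.}

In view of $\nu=0$ and \eqref{A12}, we only need to show that $\rho,\nabla\rho\in L^2_{\rm loc}$. Let $m>P$ and $\Psi'(s)=ms^{P-1}\min(s,N)^{m-P}$. Formula \eqref{chain} applies to $\Psi(s)-\frac mPN^{m-P}s^P$, whose derivative is Lipschitz. It also holds for $s^P$, because $\nu=0$ and $D=0$. So it holds for $\Psi$, and by \eqref{sat} it reads
$$
\partial_t\Psi(|u|)-\dv\bigl(\Psi'(|u|)G\bigr)=\frac{m(m-P)}{P-2}\,|u|^{m-2}E\,\one_{|u|<N}.
$$
Multiply by a compactly supported cut-off, integrate over the times \emph{after} an arbitrary time, and let $N\to\infty$. We find that $({\rm a}_m)$ on all relatively compact cylinders implies $({\rm b}_m)$ on all of them. Starting from $({\rm a}_{P+\delta})$ and using \eqref{ba}, we reach $({\rm b}_{2P})$ in finitely many steps. This proves the claim.

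\step{2}{Bounds for $\ell=\log\rho$.}

By \eqref{nash}, $\rho$ is locally H\"older continuous. We may assume that $\rho(t_0,x_0)>0$ at some point. By \eqref{harnack}, applied to $\rho(-t,x)$, we have $\rho>0$ on $\{t<t_0\}$. Fix $t_1<t_0$. On $\{t\le t_1\}$, the growth hypothesis and \eqref{nash} bound $\rho$ from above by a polynomial, and \eqref{harnack} bounds it from below. Together they give
\begin{equation}\label{logb}
|\ell(t,x)|\lesssim\log(2+|t|)+|x|^2/|t|,\qquad t\le t_1.
\end{equation}
We have $-\partial_t\ell=\dv A_1\nabla\ell+A_1\nabla\ell\cdot\nabla\ell$. Test this equation with the square of a spatial cut-off. For intervals $I\subset(-\infty,t_1)$ with $|I|\le2r^2$, we obtain
\begin{equation}\label{logc}
\iint_{I\times B_r}|\nabla\ell|^2\lesssim r^n\Bigl(1+\sup_{I\times B_{2r}}|\ell|\Bigr).
\end{equation}

\step{3}{The argument of $u$ solves a forward equation.}

On compact subsets of $\{t<t_0\}$, $|u|$ is bounded above and below, so that $|\nabla u|+|F|\lesssim|\nabla\rho|$. Caccioppoli's inequality and the H\"older continuity of $\rho$ give $r^2\fint_Q|\nabla\rho|^2\lesssim r^{2\vartheta}$ on small parabolic cylinders $Q$ of radius $r$, locally uniformly. By \eqref{poinc} and Campanato's criterion, $u$ is continuous on $\{t<t_0\}$.

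This half space is simply connected, so we can write $u=|u|e^{i\phi}$ there, with $\phi$ real and continuous. Locally, $\log u=\log|u|+i\phi$ is a smooth function of $u$. The chain rule gives $\nabla\phi=\zeta/|u|$ and
$$
\partial_t\log u=\dv(F/u)+Z/u^2.
$$
The last term is real by \eqref{real}. Taking imaginary parts and using \eqref{A12}, we get
$$
\partial_t\phi=\dv A_2\nabla\phi,\qquad|\nabla\phi|\sim|\nabla\ell|\qquad\text{on }\{t<t_0\}.
$$

\step{4}{The function $\phi$ is constant on $\{t<t_1\}$.}

Let $R\ge2$ with $R^2\ge2|t_1|$, and let $I_R=(-2R^2,-R^2)$. By \eqref{logb} and \eqref{logc},
$$
(2^jR)^2\fint_{I_R\times B_{2^jR}}|\nabla\phi|^2\lesssim4^j(\log R+4^j)\lesssim16^j\log R,\qquad j\ge0.
$$
Let $c_R$ be the mean of $\phi$ on $I_R\times B_R$. By \eqref{poinc} and a telescoping sum, the mean of $|\phi-c_R|^2$ on $I_R\times B_{2^jR}$ is $\lesssim16^j\log R$. Hence
$$
\fint_{I_R}y(t)\dd t\lesssim\log R,\qquad\text{where }\ y(t)=R^{-n}\int_{\R^n}|\phi(t,x)-c_R|^2e^{-|x|/R}\dd x.
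$$
The same estimates on $I=(-2R^2,t_1)$ show that the $L^2(I\times B_r)$ norms of $\phi$ and $\nabla\phi$ grow at most polynomially in $r$. We may therefore use $(\phi-c_R)e^{-|x|/R}$ as a test function, which gives $y'\lesssim R^{-2}y$ on $I$. By Gronwall's lemma, $y\lesssim\log R$ on $(-R^2,t_1)$.

Now apply \eqref{nash} to $\phi-c_R$ on $(t_1-R^2/4,t_1)\times B_{R/2}$. The oscillation of $\phi$ on any fixed bounded subset of $\{t<t_1\}$ is $O(R^{-\vartheta}\sqrt{\log R})$ as $R\to\infty$. So it is zero.

\step{5}{Conclusion.}

On $\{t<t_1\}$ we have $\zeta=0$, hence $E=0$, hence $\nabla u=F=0$. As $t_1<t_0$ is arbitrary, $u$ is a non-zero constant on $\{t<t_0\}$. This holds for every $t_0$ such that $\rho(t_0,\cdot)\not\equiv0$. By continuity of $\rho$, the supremum of such $t_0$ must then be $0$.
\end{proof}

\subsection{Integrability beyond the endpoint}

Define
$$
O(x,r)=\inf_{c\in\C}\Bigl(\fint_{Q_r(x)}|u-c|^2\Bigr)^{1/2}.
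$$

\begin{lemma}\label{lem:compact}
For every $\eta>0$ there is an integer $J\ge1$ such that all admissible pairs on $Q_{2^J}$ with $u\in L^P(Q_{2^J})$ satisfy
$$
O(0,1)^P\le\eta\sum_{j=0}^J2^{-j}\fint_{Q_{2^j}}|u|^P+J\,\nu\bigl((-4^J,-4^{-J})\times B_{2^J}\bigr).
$$
\end{lemma}

\begin{proof}
Otherwise, there is a counterexample $(u_J,F_J)$ for each $J$. We normalise it by $O(0,1)=1$. Then $\fint_{Q_{2^j}}|u_J|^P\le2^j/\eta$ for $j\le J$, and the measures $\nu_J$ tend to $0$ on compact subsets of $\{t<0\}$.

By Lemma~\ref{lem:local}, $u_J$, $\nabla u_J$ and $F_J$ are bounded in $L^2(Q_R)$ for each $R$. By the Aubin--Lions lemma, along a subsequence and for each $R$, we have $u_J\to u$ strongly, and $\nabla u_J\to\nabla u$, $F_J\to F$ weakly, in $L^2(Q_R)$. The limit satisfies $\partial_tu=\dv F$, $O(0,1)=1$, and the growth hypothesis of Proposition~\ref{prop:liouville}.

By \eqref{quad}, $\re(F_J\cdot\overline{\nabla u_J})$ and $F_J\cdot\nabla u_J$ converge in the sense of distributions to the corresponding quantities for $(u,F)$. This is the classical compensated compactness argument. With weak lower semicontinuity of $L^2$ norms, it shows that both inequalities in \eqref{adm} pass to the limit. So $(u,F)$ is admissible.

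By \eqref{local}, $|u_J|^P\to|u|^P$ in $L^1_{\rm loc}$. For each $N$, the functions $\min(|u_J|,N)^{P-2}\bar u_JF_J$ converge in the sense of distributions to $\min(|u|,N)^{P-2}\bar uF$. Again by \eqref{local}, removing the truncation costs $O(N^{-\delta})$ in $L^1_{\rm loc}$, uniformly in $J$ and also for the limit. Since $|u|^{P-1}G=\re(|u|^{P-2}\bar uF)$, we conclude that $\nu=\lim\nu_J=0$. By Proposition~\ref{prop:liouville}, $u$ is constant. This contradicts $O(0,1)=1$.
\end{proof}

\begin{lemma}\label{lem:decay}
There is $\theta\in(0,\frac14)$ such that all admissible pairs on $Q_r(y)$ with $u\in L^2(Q_r(y))$ satisfy
$$
\fint_{B(y,r/8)}O(x,\theta r)^P\dd x\le\tfrac12\,O(y,r)^P.
$$
\end{lemma}

\begin{proof}
We first record an estimate without the small constant. For $s\le r/4$ and $c\in\C$, the theorems of Jensen and Fubini give
\begin{equation}\label{fubini}
\int_{B(y,r/4)}O(x,s)^P\dd x\le\int_{B(y,r/4)}\fint_{Q_s(x)}|u-c|^P\dd x\le\sup_{-r^2/4<t<0}\int_{B(y,r/2)}|u(t)-c|^P.
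\end{equation}
Hence, by Lemma~\ref{lem:local},
\begin{equation}\label{mono}
\fint_{B(y,r/4)}O(x,s)^P\dd x\le C\,O(y,r)^P,\qquad s\le r/4.
\end{equation}

To prove the lemma, we may assume that $y=0$, $r=1$, that $u$ has mean zero on $Q_1$, and that $O(0,1)=1$. Let $\eta>0$, and let $J$ be given by Lemma~\ref{lem:compact}. Set $r_l=2^{-J-2}4^{-Jl}$ for $l\ge0$. The intervals $I_l=(-4^Jr_l^2,-4^{-J}r_l^2)$ are pairwise disjoint, and $Q_{2^Jr_l}(x)\subset Q_{1/2}$ for $x\in B_{1/4}$. After rescaling, Lemma~\ref{lem:compact} gives
$$
O(x,r_l)^P\le\eta\sum_{j=0}^J2^{-j}\fint_{Q_{2^jr_l}(x)}|u|^P+Jr_l^{-n}\,\nu\bigl(I_l\times B(x,2^Jr_l)\bigr).
$$
Integrate in $x$, using \eqref{local} and the second inequality in \eqref{fubini}:
$$
\int_{B_{1/4}}O(x,r_l)^P\dd x\le C\eta+C_J\,\nu(I_l\times B_{1/2}).
$$
Now $\sum_l\nu(I_l\times B_{1/2})\le\nu(Q_{1/2})\le C$. So there is $L$, depending on $\eta$ but not on $u$, such that the last term is at most $\eta$ for some $l<L$. Set $\theta=r_L$, so that $\theta\le r_l/4$. Integrating \eqref{mono}, with $r=r_l$ and $s=\theta$, over $y\in B_{1/4}$ gives
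$$
\int_{B_{1/8}}O(x,\theta)^P\dd x\le C\int_{B_{1/4}}O(y,r_l)^P\dd y\le C'\eta,
$$
where $C'$ does not depend on $\eta$. It remains to choose $\eta=|B_{1/8}|/(2C')$.
\end{proof}

\begin{theorem}\label{thm:local}
There are $q\in(P,\infty)$ and $C>0$ such that all admissible pairs on $Q_1$ with $u\in L^2(Q_1)$ satisfy
$$
\|u(0)\|_{L^q(B_{1/4})}\le C\|u\|_{L^2(Q_1)}.
$$
\end{theorem}

\begin{proof}
Assume $\|u\|_{L^2(Q_1)}=1$. Set $s_j=\theta^j/2$, $R_0=1/2$ and $R_{j+1}=R_j-s_j/8$, so that $R_j>1/4$ for all $j$. Integrating the estimate of Lemma~\ref{lem:decay} over $y\in B_{R_j}$, we get
$$
\int_{B_{R_{j+1}}}O(x,s_{j+1})^P\dd x\le\frac12\int_{B_{R_j}}O(y,s_j)^P\dd y.
$$
We also have the trivial bound $O(x,s_j)\le C\theta^{-j(n+2)/2}$ on $B_{1/2}$. Define $q>P$ by $\theta^{-(q-P)(n+2)/2}=3/2$. Then
$$
\int_{B_{1/4}}O(x,s_j)^q\dd x\le C(3/4)^j.
$$
The means $c_j(x)=\fint_{Q_{s_j}(x)}u$ satisfy $|c_0|\le C$ and $|c_{j+1}-c_j|\le C\,O(\cdot,s_j)$. So they are bounded in $L^q(B_{1/4})$. They converge to $u(0)$ in $L^2(B_{1/4})$, because $u$ is continuous up to $t=0$ with values in $L^2_{\rm loc}(B_{1/2})$.
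\end{proof}

\subsection{Estimates for the propagators}

We now fix $p_*=q'$. Then $1<p_*<P'=\frac2{1+k}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $f\in L^2\cap L^q$ and $r=\sqrt{t-s}$. We use Theorem~\ref{thm:local}, and then \eqref{gaffney} on dyadic annuli around $x$:
$$
\Bigl(\fint_{B(x,r/4)}|\Gamma(t,s)f|^q\Bigr)^{2/q}\lesssim\fint_s^t\fint_{B(x,r)}|\Gamma(\sigma,s)f|^2\dd\sigma\lesssim M_{HL}(|f|^2)(x).
$$
Here $M_{HL}$ is the Hardy--Littlewood maximal operator. Raising to the power $q/2>1$ and integrating in $x$ gives $\|\Gamma(t,s)f\|_{L^q}\lesssim\|f\|_{L^q}$. The same bound holds for $\Gamma(t,s)^*$, since $A^*$ satisfies \eqref{ell} and \eqref{pell} with the same constants. Duality and interpolation finish the proof.
\end{proof}

\section{Existence and uniqueness results}\label{sec:eu}

Part (3) of Theorem~\ref{thm:main} follows from part (1) and Proposition~\ref{prop:AMP}. For part (2), we follow the duality method of \cite{AMP}. The new input is Theorem~\ref{thm:local}, applied to the adjoint equation.

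\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Note that $2\le p'<q$. Let $h\in\mathscr C_c(B_R)$ and $\phi(\sigma)=\Gamma(t,\sigma)^*h$. For integers $j\ge R+2$, set
$$
S_j=B_{j+1}\setminus B_j,\qquad\epsilon_j=e^{-\alpha(j-1-R)^2/(t-s)}\|h\|_{L^2}.
$$

\step{1}{Decay of $\phi$.}

By \eqref{gaffney}, $\|\phi(\sigma)\|_{L^2(\R^n\setminus B_{j-1})}\le\epsilon_j$ for $s\le\sigma\le t$. Since $h$ vanishes outside $B_{j-1}$, the energy inequality with a spatial cut-off gives
\begin{equation}\label{dec2}
\|\phi\|_{L^2((s,t)\times S_j)}+\|\nabla\phi\|_{L^2((s,t)\times S_j)}\lesssim\sqrt{t-s}\ \epsilon_j.
\end{equation}
Let $r=\min(1,\sqrt{t-s})$. Cover $S_j$ by balls $B(x_i,r/4)$, with $x_i\in S_j$, such that the balls $B(x_i,r)$ have bounded overlap. Apply Theorem~\ref{thm:local}, with time reversed, on each $(s,s+r^2)\times B(x_i,r)$. Summing, with $\ell^2\subset\ell^{p'}$, we get
\begin{equation}\label{decp}
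\|\phi(s)\|_{L^{p'}(S_j)}\lesssim r^{-n/2}\epsilon_j.
\end{equation}
Also $\phi(s)\in L^{p'}(\R^n)$ by part (1). As $\gamma(t-s)<\alpha$, it follows from \eqref{growth} that $u(s)\overline{\phi(s)}$ is integrable, for $s>0$.

\step{2}{Proof of \eqref{rep} for $s>0$.}

Let $\chi_j\in\mathscr C_c^\infty(B_{j+1})$ be equal to $1$ on $B_j$, with $0\le\chi_j\le1$ and $|\nabla\chi_j|\le2$. The equations for $u$ and $\phi$ give
$$
\int u(t)\overline h-\int\chi_j\,u(s)\overline{\phi(s)}=\int_s^t\int_{S_j}\bigl(u\,A\nabla\chi_j\cdot\overline{\nabla\phi}-\overline\phi\,A\nabla u\cdot\nabla\chi_j\bigr).
$$
Cover $[s,t]\times S_j$ by parabolic balls of a fixed small radius, whose enlargements lie in $(0,T)\times B_{j+2}$. By \eqref{growth} and the local estimates recalled in Section~\ref{sec:prelim}, the $L^2$ norms of $u$ and $\nabla u$ on this set are $O(j^ne^{\gamma(j+2)^2})$. By \eqref{dec2}, the right-hand side therefore tends to $0$ as $j\to\infty$.

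\step{3}{The limit $s\to0$.}

Choose $s_i\to0$ such that $u(s_i)$ converges weakly in $L^p$ on every ball, to a function $f$. This function satisfies the bound in \eqref{growth}. Let $t\in(0,T)$ with $\gamma t<\alpha$. The sequence $\phi(s_i)$ converges to $\phi(0)$ in $L^2$, and it is bounded in $L^q$. So it converges in $L^{p'}$. By \eqref{decp}, the contribution of $|x|\ge j$ to $\int|u(s_i)\phi(s_i)|$ and to $\int|f\phi(0)|$ tends to $0$ as $j\to\infty$, uniformly for $s_i\le t/2$. Hence
\begin{equation}\label{repf}
\int u(t)\overline h=\int f\,\overline{\Gamma(t,0)^*h}.
\end{equation}

\step{4}{The initial value.}

Fix $R$ and an integer $j_0\ge R+2$, and let $f_0=\one_{B_{j_0}}f$. By \eqref{repf} and \eqref{decp}, for small $t$,
$$
\|u(t)-\Gamma(t,0)f_0\|_{L^2(B_R)}\lesssim Mt^{-n/4}\sum_{j\ge j_0}e^{\gamma(j+1)^2-\alpha(j-1-R)^2/t}\xrightarrow[t\to0]{}0.
$$
The operators $\Gamma(t,0)$ are uniformly bounded on $L^{p_*}$ and converge strongly to the identity on $L^2$. By interpolation and density, $\Gamma(t,0)f_0\to f_0$ in $L^p$. Thus $u(t)\to f$ in $L^p(B_R)$, and \eqref{repf} is \eqref{rep} for $s=0$. If $f=0$, then applying \eqref{rep} on successive intervals of length less than $\alpha/\gamma$ gives $u=0$.
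\end{proof}

\section{Non-uniqueness results}\label{sec:counter}

By rescaling time, we may assume in the constructions below that $\Lambda=1$.

\subsection{Reduction to self-similar solutions}

\begin{lemma}\label{lem:red}
Let $1\le d\le n$ and $1<p<2$. Let $a:\R^d\to\C$ be measurable, with $|a|\le1$ and $\re a\ge\lambda$. Suppose that
$$
v(t,x)=t^{-\mu/2}U(x/\sqrt t)
$$
is a weak solution of $\partial_tv=\dv(a(x/\sqrt t)\nabla v)$ on $(0,\infty)\times\R^d$. Assume that $U$ is continuous, $U\not\equiv0$, $|U(y)|\le Ce^{-c|y|^2}$ for some $c>0$, and $0<\re\mu<d/p$. Then both conclusions of Theorem~\ref{thm:counter} hold in $\R^n$.
\end{lemma}

\begin{proof}
Write $x=(x',x'')\in\R^d\times\R^{n-d}$, and let $g$ be the heat kernel of $\R^{n-d}$ (with $g=1$ if $d=n$). For $t\le1$, set
$$
A(t,x)={\rm diag}\bigl(a(x'/\sqrt t)I_d,\ I_{n-d}\bigr),\qquad u(t,x)=v(t,x')\,g(1+t,x'').
$$
For $t>1$, set $A=I$ and $u(t)=e^{(t-1)\Delta}u(1)$. Then \eqref{ell} holds, and $u$ is a non-zero global weak solution. For $t\le1$ we have $\|u(t)\|_{L^p}\lesssim t^{(d/p-\re\mu)/2}$. So $u\in L^\infty(L^p)$, and $u(t)\to0$ in $L^p$ as $t\to0$. If $|y-x|^2\le2t$, then, with $c>0$ varying,
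$$
|u(t,y)|\lesssim\begin{cases}t^{-\re\mu/2}e^{-c|x'|^2/t}e^{-c|x''|^2}\lesssim|x'|^{-\re\mu}e^{-c|x|^2}&\text{if }t\le1,\\ t^{-n/2}e^{-c|x|^2/t}\lesssim(1+|x|)^{-n}&\text{if }t>1.\end{cases}
$$
Both majorants are in $L^p(\R^n)$, so $u\in X^p$. This proves (1).

Choose $h\in\mathscr C_c^\infty(\R^n)$ with $\int u(1)\overline h=1$. Since $u$ is bounded in $L^2$ away from $t=0$, formula \eqref{rep} applies for $0<s<t=1$. It gives
$$
\|\Gamma(1,s)^*h\|_{L^{p'}}\ge\|u(s)\|_{L^p}^{-1}\xrightarrow[s\to0]{}\infty.
$$
This is (2) for the coefficients $A(1-t,x)^*$, extended by $I$ for $t\ge1$.
\end{proof}

\subsection{Large dimensions}

\begin{proposition}\label{prop:high}
There is $C_1=C_1(\lambda)$ such that the hypotheses of Lemma~\ref{lem:red} can be met with $d=n$ whenever $1<p<2$ and $2/p-1>\lambda+C_1n^{-2/3}$.
\end{proposition}

\begin{proof}
Since $2/p-1<1$, taking $C_1$ large allows us to assume that $n$ is large in terms of $\lambda$.

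\step{1}{The phase.}

Let $0<\psi<\theta<\pi/2$ and $m=(1+\cos\psi)/2$. For $s\ge0$, set $z=se^{-i\theta}$. The numbers $1-ze^{\pm i\psi}$ have arguments in $[0,\pi)$. Using principal square roots, define
$$
\kappa(s)=\sqrt{1-ze^{i\psi}}\,\sqrt{1-ze^{-i\psi}},\qquad w(s)=\tfrac12\bigl(\kappa(s)-1-z\bigr).
$$
These functions are smooth on $[0,\infty)$, and $w(0)=0$. Since $\kappa^2=(1+z)^2-4mz$, we have
\begin{equation}\label{eik}
w(w+1)+z(w+m)=0.
\end{equation}
Differentiating gives $sw'=w(w+1)/\kappa$. As $s\to\infty$, the two square roots are equal to $\sqrt s\,e^{i(\pi-\theta\pm\psi)/2}(1+O(1/s))$; this is where $\psi<\theta$ matters. Hence $\kappa=-z+O(1)$, and
\begin{equation}\label{winf}
w(s)=-se^{-i\theta}+O(1).
\end{equation}

We need two lower bounds. By considering the distance from $1$ to a ray, we have $|\kappa|^2\ge\sin(\theta-\psi)\sin\theta$. Next, $2(w+1)=1-z+\kappa$. This number has imaginary part at least $s\sin\theta$, because $\im\kappa\ge0$. For $s\le\frac12$ it has real part at least $\frac12$, because then $\re\kappa\ge0$. Thus $|w+1|\ge\frac14\sin\theta$. So the function $\mathcal R=\frac1\kappa-\frac1{w+1}$ satisfies
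\begin{equation}\label{rem}
sw'-w=w(w+1)\mathcal R,\qquad|\mathcal R|\le\bigl(\sin(\theta-\psi)\sin\theta\bigr)^{-1/2}+\frac4{\sin\theta}.
\end{equation}

\step{2}{The solution.}

Let $N=n+2$, $r=|x|$, $s=r^2/(2Nt)$ and $\mathcal L=\partial_r^2+\frac{N-1}r\partial_r$. Define
$$
V(t,r)=t^{-Nm/2}\exp\Bigl(\frac N2\int_0^sw(\sigma)\frac{{\rm d}\sigma}\sigma\Bigr).
$$
Then $r\partial_rV=NwV$. By \eqref{eik} and \eqref{rem},
\begin{align*}
r^2\partial_tV&=-N^2s(m+w)V=N^2e^{i\theta}w(w+1)V,\\
r^2\mathcal LV&=\bigl(N^2w^2+2Nsw'+N(N-2)w\bigr)V=N^2w(w+1)\bigl(1+\tfrac2N\mathcal R\bigr)V.
\end{align*}
Provided that $\sup|\mathcal R|<N/2$, we thus have
$$
\partial_tV=a\,\mathcal LV,\qquad a:=\frac{e^{i\theta}}{1+2\mathcal R(s)/N}.
$$
Set $v=\dv(xV)=(n+Nw)V$. This function is smooth for $t>0$, and $\nabla v=x\,\mathcal LV$. Therefore
$$
\partial_tv=\dv(x\,\partial_tV)=\dv(a\nabla v).
$$
It has the form required in Lemma~\ref{lem:red}, with $\mu=Nm$ and $U(0)=n$. The Gaussian decay of $U$ follows from \eqref{winf}.

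\step{3}{The parameters.}

Write $\lambda=\cos\theta_0$ with $0<\theta_0<\pi/2$, and let $\tau=n^{-2/3}$. Take $\theta\in[\theta_0/2,\theta_0]$ and $\psi=\theta-\tau$. For $n$ large, \eqref{rem} gives $|\mathcal R|/N\lesssim n^{-1}\tau^{-1/2}=\tau$. Hence $|a-e^{i\theta}|\le C_2\tau$, where $C_2$ depends only on $\lambda$. Now fix $\theta$ by $\cos\theta=\lambda+2C_2\tau$. Then
$$
|a|\le1+C_2\tau,\qquad\re a\ge\lambda+C_2\tau\ge\lambda(1+C_2\tau).
$$
A dilation of time divides $a$ by $1+C_2\tau$ and does not change $\mu$. Finally,
$$
\frac{2\mu}n-1=\Bigl(1+\frac2n\Bigr)(1+\cos\psi)-1\le\cos\theta+\tau+\frac4n\le\lambda+(2C_2+5)\tau.
$$
So $\mu<n/p$ if $C_1\ge2C_2+5$.
\end{proof}

\subsection{Dimension one}

\begin{proposition}\label{prop:one}
There is an absolute constant $C_0$ such that the hypotheses of Lemma~\ref{lem:red} can be met with $d=1$ whenever $1<p<2$ and $2/p-1>C_0\lambda$.
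\end{proposition}

\begin{proof}
Let $\varepsilon\in(0,1)$ and $m=1-\varepsilon+15i$.

\step{1}{A Riccati variable.}

Let $z:\R\to\C$ be locally Lipschitz, with $z(y)(2y-z(y))\ne0$ for all $y$. Define
$$
Y(y)=\exp\int_0^y\frac{m}{z(\sigma)}\dd\sigma,\qquad\beta[z]=\frac{4(z'-m)}{z(2y-z)}.
$$
Then $Y''=m(m-z')z^{-2}Y=\beta[z]\,\bigl(\frac m4Y-\frac y2Y'\bigr)$. Suppose that $a=1/\beta[z]$ is bounded. Then $W=t^{m/4}Y(x/\sqrt t)$ satisfies $\partial_tW=a(x/\sqrt t)\,\partial_x^2W$. So $v=\partial_xW$ is a locally Lipschitz weak solution of the equation in Lemma~\ref{lem:red}, with
\begin{equation}\label{mu1}
U=Y'=\frac mzY,\qquad\mu=1-\frac m2,\qquad\re\mu=\frac{1+\varepsilon}2.
\end{equation}

\step{2}{An explicit choice.}

Let
$$
\delta=\frac\varepsilon{300},\qquad s(y)=\frac1{1+\delta y^2},\qquad z_0(y)=s(y)\bigl(y+i(1-y)\bigr).
$$
We claim that, for absolute constants $c_3,C_3>0$,
\begin{equation}\label{beta0}
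\re\beta[z_0]\ge c_3\varepsilon,\qquad|\beta[z_0]|\le C_3.
\end{equation}
Set $X=(2-s)y^2+s(1-y)^2$ and $\Omega=15+s-(1-y)s'$. Since $ys'=-2s(1-s)$ and $|s'|\le\sqrt\delta$, we have $14\le\Omega\le17$. We compute
\begin{align*}
\Pi:=z_0(2y-z_0)&=s\bigl(X+2i(1-s)y(1-y)\bigr),\\
z_0'-m&=\varepsilon-(1-s)(1+2s)-i\Omega.
\end{align*}
Therefore $\re\beta[z_0]=4sT/|\Pi|^2$, where
$$
T=\varepsilon X+(1-s)\bigl[\,2\Omega\,y(y-1)-(1+2s)X\,\bigr].
$$
If $|y|\ge2$, then $y(y-1)\ge y^2/2$ and $y^2\le X\le4y^2$. So the bracket is at least $2y^2\ge X/2$. If $|y|\le2$, then $1-s\le4\delta$, $X\ge\frac14$ and $y(y-1)\ge-\frac14\ge-X$. So the bracket is at least $-37X$, and $T\ge152\,\delta X$. In both cases,
$$
T\ge\tfrac12(\varepsilon+1-s)X\ge\tfrac12\,\delta s(1+y^2)X.
$$
With absolute constants, we also have $X\sim1+y^2$, $|\Pi|\sim s(1+y^2)\ge1$ and $|z_0'-m|\lesssim1$. This proves \eqref{beta0}.

\step{3}{Adding oscillations.}

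The function $1/\beta[z_0]$ is not bounded uniformly in $\varepsilon$. We correct this by the classical mechanism of one-dimensional homogenisation, in which only local averages of $1/a$ matter. Let $\varsigma$ be a real sawtooth function that vanishes at the integers, with $\varsigma'=\pm1$ almost everywhere and $|\varsigma|\le\epsilon_j$ on $[j,j+1]$ for $j\in\mathbb Z$. Set
$$
z=z_0+\tfrac i4(C_3+2)\,\Pi\,\varsigma.
$$
The function $\Pi$ is smooth and does not vanish. So we can choose each $\epsilon_j>0$ so small that, on $[j,j+1]$, $z(2y-z)$ does not vanish and
$$
\bigl|\beta[z]-\beta[z_0]-i(C_3+2)\varsigma'\bigr|\le\min\bigl(1,\tfrac12c_3\varepsilon\bigr),\qquad\Bigl|\frac mz-\frac m{z_0}\Bigr|\le1.
$$
Then $1\le|\beta[z]|\le2C_3+3$ and $\re\beta[z]\ge c_3\varepsilon/2$. Hence $a=1/\beta[z]$ satisfies
$$
|a|\le1,\qquad\re a\ge\varepsilon/C_0,\qquad\text{where }C_0=2(2C_3+3)^2/c_3.
$$
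Moreover, $|m/z|\lesssim1+|y|$, and
$$
\frac1y\re\frac m{z_0}=\frac{15-(14+\varepsilon)y}{y\,s\,(y^2+(1-y)^2)}\xrightarrow[|y|\to\infty]{}-\frac{(14+\varepsilon)\delta}2<0.
$$
So $Y$ and $U$ have Gaussian decay, and $U$ is continuous and never zero. Finally, take $\varepsilon=C_0\lambda$. By assumption $\varepsilon<2/p-1<1$, so \eqref{mu1} gives $\re\mu<1/p$.
\end{proof}

\subsection{Consequences}

Theorem~\ref{thm:counter} follows from Lemma~\ref{lem:red} and Propositions~\ref{prop:high} and~\ref{prop:one}.

\begin{proof}[Proof of Corollary~\ref{cor}]
Sufficiency is Theorem~\ref{thm:main}(3) with $k=\lambda/\Lambda$. If $p<2\Lambda/(\Lambda+\lambda)$, then \eqref{bad} holds for large $n$. By Theorem~\ref{thm:counter}(1), uniqueness then fails in both classes.

If $p>2\Lambda/(\Lambda-\lambda)$, then \eqref{bad} holds for $p'$ and large $n$. Take $A$ and $h$ from Theorem~\ref{thm:counter}(2), so that $\Gamma(\cdot,0)h\notin L^\infty(L^p)$. By Theorem~\ref{thm:main}(2) with exponent $2$, any weak solution in $L^\infty(L^p)$ with initial value $h$ would coincide with $\Gamma(\cdot,0)h$. So there is none.
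\end{proof}

\begin{remark}
By \cite[Theorem 7.3]{AMP}, a global weak solution in $X^p$, $1\le p<2$, has its gradient in the tent space $T^{p,2}$. Hence, under \eqref{bad}, uniqueness also fails in the tent space class used for $L^p$ data in \cite{Z,H}.
\end{remark}

\end{document}
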